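\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem*{maintheorem*}{Main Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\ff}{\mathbb{F}}
\newcommand{\nn}{\mathbb{N}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\gp}{\mathsf{gp}}
\newcommand{\vv}{\mathsf{v}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title[Monoid domains with a prescribed Grothendieck group]{On the atomicity of monoid domains with a prescribed Grothendieck group}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
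Let $G$ be a torsion-free abelian group. We determine when $G$ is the Grothendieck group of a reduced atomic monoid $M$ such that $R[x;M]$ is non-atomic for every integral domain $R$. First, we prove that such a monoid exists if and only if $G$ is not cyclic. Then we prove that it can be chosen to have maximal common divisors if and only if $G$ has a non-cyclic rank-one subgroup of infinite index. In particular, there is an atomic Puiseux monoid with maximal common divisors none of whose monoid domains is atomic, although no such monoid lies in $\zz[1/p]$ for a prime $p$. Finally, we show that $2$ is the least rank of a reduced atomic monoid none of whose monoid domains is quasi-atomic.
\end{abstract}

\maketitle

\section{Introduction}

Gilmer's book on semigroup rings leaves open the following question about the monoid domain $R[x;M]$ of a commutative cancellative torsion-free monoid $M$ over an integral domain $R$.

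\begin{question} \cite[p.~189]{rG84} \label{q:Gilmer}
If $R$ and $M$ are atomic, must $R[x;M]$ be atomic?
\end{question}

Roitman~\cite{mR93} showed that the answer is negative already for $M = \nn_0$. Coykendall and Gotti~\cite{CG19} showed that it is also negative when $R$ is a field. They gave examples of each finite rank $n \ge 2$ in positive characteristic, one of rank $1$ over $\ff_2$, and examples of infinite rank that work for all coefficient rings at once. Let us call $M$ a \emph{universal counterexample} if $M$ is reduced, torsion-free, and atomic, while $R[x;M]$ is non-atomic for every integral domain $R$. Gotti and Rabinovitz~\cite{GR25} later found a universal counterexample of rank $1$.

The universal counterexamples in \cite{CG19} and \cite{GR25} both rely on a pair of exponents with no maximal common divisor (MCD). For polynomial rings an obstruction of this kind is the only one, since $R[x]$ is atomic whenever $R$ is atomic and its finite sets of nonzero elements have MCDs \cite[Proposition~1.1]{mR93}. This leads to a sharper form of Question~\ref{q:Gilmer}.

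\begin{question} \label{q:MCD}
Can a universal counterexample be an MCD monoid?
\end{question}

The known MCD examples depend on the field. For each prime $p$, Blitz, Gotti, Han, and Liang \cite[Theorem~3.15]{BGHL26} gave an atomic MCD monoid of rank $1$ whose algebra over $\ff_p$ is not atomic. Gotti, Kulkarni, and Polo~\cite{GKP26} proved that the algebras of generalized Grams monoids are non-atomic over certain specially constructed fields of each characteristic, but atomic over $\qq$, over finite fields, and over algebraically closed fields. As far as we know, no MCD example over $\qq$ or $\mathbb{C}$ has appeared. In another direction, Gonzalez, Gotti, and Panpaliya \cite[Theorem~5.1]{GGP25} gave, for each prime $p$, an atomic monoid of rank $1$ whose algebra over $\ff_p$ is not even quasi-atomic.

In this paper we answer Question~\ref{q:MCD} affirmatively. We also determine all the Grothendieck groups of universal counterexamples, with and without the MCD property.

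\begin{maintheorem*}
Let $G$ be a torsion-free abelian group.
\begin{enumerate}
\item There is a universal counterexample $M$ with $\gp(M) = G$ if and only if $G$ is not cyclic.
\item There is a universal counterexample $M$ with $\gp(M) = G$ that is an MCD monoid if and only if $G$ has a non-cyclic rank-one subgroup of infinite index.
\item If $G$ has no such subgroup, then $R[x;M]$ is atomic for every reduced atomic MCD monoid $M$ with $\gp(M) = G$ and every atomic MCD domain $R$ whose quotient field has characteristic zero or is finitely generated.
\end{enumerate}
\end{maintheorem*}

The groups in part~(3) are those whose rank-one subgroups are all cyclic, together with the groups isomorphic to $\zz[1/p]$ for a prime $p$. In Section~\ref{sec:non-atomic} we construct the monoids of part~(1); these include submonoids of $\zz^2$ and of $\zz[1/2]$. In Section~\ref{sec:MCD} we construct the monoids of part~(2). Then, in Section~\ref{sec:atomic}, we prove part~(3), whose main case is $G = \zz[1/p]$. For this group we do not settle the case of coefficient fields of characteristic $\ell \notin \{0,p\}$ that are not finitely generated (Question~\ref{q:open}). Finally, in Section~\ref{sec:quasi}, we find an atomic MCD monoid of rank $2$ none of whose monoid domains is quasi-atomic, and we show that rank $1$ is impossible.

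\section{Background}

\subsection{General Notation}
We write $\nn$ for the positive integers and $\nn_0$ for the nonnegative integers. If $S \subseteq \rr$, then $S_{\ge 0}$ is the set of nonnegative elements of $S$. The field with $q$ elements is $\ff_q$, and $v_p$ is the $p$-adic valuation. A field is \emph{finitely generated} if it is so over its prime field.

\subsection{Atomic Monoids}
Monoids are commutative, cancellative, and written additively. The Grothendieck group of $M$ is $\gp(M)$. We say that $M$ is \emph{torsion-free}, or has \emph{rank} $\kappa$, if $\gp(M)$ has the same property, and that $M$ is \emph{reduced} if $0$ is its only unit. The submonoid generated by $S$ is $\langle S \rangle$. A \emph{Puiseux monoid} is a submonoid of $\qq_{\ge 0}$. A reduced submonoid of $\qq$ cannot contain elements of both signs, so every reduced torsion-free monoid of rank $1$ is isomorphic to a Puiseux monoid.

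An element $d \in M$ \emph{divides} $m \in M$ if $m - d \in M$. An \emph{atom} is a non-unit that is not a sum of two non-units, and $M$ is \emph{atomic} if every non-unit is a sum of atoms. A common divisor $d$ of $S \subseteq M$ is a \emph{maximal common divisor} (MCD) if all the common divisors of $S - d$ are units. We call $M$ an \emph{MCD monoid} if each of its nonempty finite subsets has an MCD.

A subgroup $G_0$ of a torsion-free abelian group $G$ is \emph{pure} if $G/G_0$ is torsion-free. A torsion-free abelian group of finite rank embeds in $\rr$, and any given nonzero element can be sent to $1$. A non-cyclic subgroup of $\rr$ is dense.

\subsection{Monoid Algebras}
An integral domain is \emph{atomic}, or an \emph{MCD domain}, if its monoid of nonzero elements has the corresponding property. Fields and Noetherian domains have both. A domain is \emph{Furstenberg} if every nonzero non-unit has an irreducible divisor, and it is \emph{quasi-atomic} if every nonzero element divides a product of irreducibles. Atomicity implies both of these conditions.

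Let $R$ be an integral domain and $M$ a torsion-free monoid. Then $R[x;M]$ is an integral domain, and its units are the elements $rx^u$ with $r$ a unit of $R$ and $u$ a unit of $M$ \cite[Theorems~8.1 and~11.1]{rG84}. A \emph{monomial} is an element $rx^m$ with $r \neq 0$. Divisors of monomials are monomials. The \emph{support} $\supp f$ is the set of exponents occurring in $f$. If $\rho \colon \gp(M) \to \rr$ is a homomorphism, then for nonzero $f,g \in R[x;M]$,
\begin{equation} \label{eq:degree}
\max \rho(\supp fg) = \max \rho(\supp f) + \max \rho(\supp g),
\end{equation}
and likewise for minima. When $M \subseteq \rr$, we set $\deg f := \max \supp f$ and $\ord f := \min \supp f$.

We need the following theorem of Gilmer and Parker.

\begin{theorem} \cite[Section~7]{GP74} \label{thm:GP}
Let $K$ be a field, and let $G$ be a torsion-free abelian group whose rank-one subgroups are all cyclic. Then $K[x;G]$ is a UFD.
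\end{theorem}

\section{Non-Atomic Monoid Domains} \label{sec:non-atomic}

In this section we construct a universal counterexample in every non-cyclic torsion-free abelian group $G$. We first show how to pass from a subgroup of $\rr$ to the whole of $G$.

Let $G_0$ be a nonzero pure subgroup of $G$ of finite rank, identified with a subgroup of $\rr$ containing $1$. Choose elements $e_i \in G$ ($i \in I$) whose classes form a maximal independent subset of $G/G_0$. In $\qq \otimes G$, each $g \in G$ can be written uniquely as
\[
g = \rho(g) + \sum_{i \in I} \vv_i(g) e_i,
\]
where $\rho(g) \in \qq G_0 \subseteq \rr$, and the $\vv_i(g)$ are rational and almost all zero. We write $g \preceq g'$ if $\rho(g) \le \rho(g')$ and $\vv_i(g) \le \vv_i(g')$ for all $i \in I$.

\begin{lemma} \label{lem:extension}
Let $M_0 \subseteq (G_0)_{\ge 0}$ be an atomic monoid whose atoms are at most $5$. There is a set $C \subseteq G$ such that, for $M := \langle M_0 \cup C \rangle$, the following statements hold.
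\begin{enumerate}
\item Each $c \in C$ satisfies $c \succeq 0$ and $\rho(c) > 5$. For each $g \in G$, only finitely many $c \in C$ satisfy $c \preceq g$.
\item $M$ is reduced and atomic, and $\gp(M) = G$.
\item If $R$ is an integral domain and $f \in R[x;M_0]$ is nonzero with $\deg f \le 5$, then every divisor of $f$ in $R[x;M]$ lies in $R[x;M_0]$.
\end{enumerate}
\end{lemma}

\begin{proof}
For each finite $J \subseteq I$, the group of all $g \in G$ with $\vv_i(g) = 0$ for $i \notin J$ is countable. List it as $\{g_{J,n} \mid n \in \nn\}$, and set $e_J := 1 + \sum_{i \in J} e_i$. By adding a large multiple of $e_J$ to $g_{J,n}$, we obtain an element $c_{J,n}$ with $\rho(c_{J,n}) > n+5$ and $\vv_i(c_{J,n}) > 0$ for all $i \in J$. Let $C$ consist of all the elements $c_{J,n}$ and $c_{J,n} + e_J$. Then $C$ generates $G$ as a group. If $c_{J,n} \preceq g$, then $J \subseteq \{i \mid \vv_i(g) > 0\}$ and $n < \rho(g)$. This proves~(1).

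The map $\rho$ is positive on $M \setminus \{0\}$, so $M$ is reduced. Every $m \in M$ with $\rho(m) \le 5$ lies in $M_0$. Hence (3) follows from~\eqref{eq:degree}, and the atoms of $M_0$ remain atoms in $M$. If $c \in C$ is not an atom of $M$, then it is a sum of at least two nonzero elements of $M_0 \cup C$, all strictly below $c$. Induction on the number of elements of $C$ below $c$ now shows that $c$ is a sum of atoms. This proves~(2).
\end{proof}

The monoid $N$ in the next proof is a variant of the infinite-rank monoid in \cite[Section~3]{CG19}. We map it into $G_0$ without creating new relations among its small elements.

\begin{theorem} \label{thm:non-cyclic}
Every non-cyclic torsion-free abelian group $G$ is the Grothendieck group of a universal counterexample.
\end{theorem}

\begin{proof}
Let $G_0$ be $G$ if $G$ has rank $1$, and a pure subgroup of rank $2$ otherwise. Identify $G_0$ with a subgroup of $\rr$ containing $1$, which is then dense.

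Let $\Gamma$ be the free abelian group with basis $\Omega := \{a,b,u_n,y_n,z_n \mid n \in \nn\}$ and coordinate functions $\vv_\omega$ ($\omega \in \Omega$). Set
\[
y'_n := a - (u_1 + \dots + u_n) - y_n \quad \text{and} \quad z'_n := b - (u_1 + \dots + u_n) - z_n,
\]
and let $N$ be the monoid generated by $A := \{u_n, y_n, y'_n, z_n, z'_n \mid n \in \nn\}$. Note that $a,b \in N$. Each element of $A$ is singled out in $A$ by the sign of one coordinate: $u_n$ by $\vv_{u_n} > 0$, $y_n$ by $\vv_{y_n} > 0$, $y'_n$ by $\vv_{y_n} < 0$, and similarly for $z_n$ and $z'_n$.

Set $k_{u_n} := 5 \cdot 2^{n+1}$, and $k_\omega := 5$ for every other $\omega \in \Omega$. We choose a homomorphism $\varphi \colon \Gamma \to G_0$ with
\[
\varphi(a), \varphi(b) \in (4,5), \quad \varphi(y_n), \varphi(z_n) \in (1,2), \quad \varphi(u_n) \in (2^{-n-1}, 2^{-n}),
\]
such that $\varphi(g) \neq 0$ whenever $g \neq 0$ and $|\vv_\omega(g)| \le 2k_\omega$ for all $\omega$. To do so, list $\Omega$ as a sequence and choose the values $\varphi(\omega)$ in order. Only finitely many values are forbidden at each step, and $G_0$ is dense.

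We have $\varphi(y'_n), \varphi(z'_n) \in (1,4)$. Let $N_5 := \{m \in N \mid \varphi(m) \le 5\}$. An expression of $m \in N_5$ as a sum of elements of $A$ has at most $k_{u_n}$ summands equal to $u_n$, and fewer than $5$ summands outside $\{u_n \mid n \in \nn\}$. So $|\vv_\omega(m)| \le k_\omega$ for all $\omega$, and therefore $\varphi$ is injective on $N_5$.

Set $M_0 := \varphi(N)$. If $s \in A$ and $\varphi(s) = \varphi(s_1) + \dots + \varphi(s_j)$ with $s_i \in A$, then $s = s_1 + \dots + s_j$ by injectivity. The coordinate that singles out $s$ shows that $s$ is one of the $s_i$, and so $j = 1$. Thus $M_0$ is atomic with set of atoms $\varphi(A)$. Let $M$ be the monoid given by Lemma~\ref{lem:extension}.

Let $R$ be an integral domain with quotient field $K$, and suppose that
\[
x^{\varphi(a)} - x^{\varphi(b)} = f_1 \cdots f_k
\]
with each $f_i$ irreducible in $R[x;M]$. By Lemma~\ref{lem:extension}(3), the $f_i$ lie in $R[x;M_0]$, and their degrees add up to less than $5$. Lift each $f_i$ to an element $F_i \in R[x;N]$ supported on $N_5$. The product $F_1 \cdots F_k$ is also supported on $N_5$, so it equals $x^a - x^b$. This binomial is irreducible in the Laurent polynomial ring $K[x;\Gamma]$. Hence all but one of the $F_i$ are monomials, and we may assume that $F_1 = r(x^{a-e} - x^{b-e})$, where $r \in R$ and $e$ is a common divisor of $a$ and $b$ in $N$.

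\smallskip
\noindent \textit{Claim.} The element $e$ is a sum of distinct elements $u_n$.

\smallskip
\noindent \textit{Proof of Claim.} The functions $\vv_a$ and $\vv_b$ are nonnegative on $N$, so $\vv_a(e) = \vv_b(e) = 0$. Thus an expression of $e$ involves no $y'_n$ and no $z'_n$, while an expression of $a - e$ involves no $z'_n$ and exactly one summand of the form $y'_n$. The integers $\vv_{z_n}(e)$ and $\vv_{z_n}(a-e)$ are then nonnegative with sum $0$, so $\vv_{z_n}(e) = 0$. By symmetry, $\vv_{y_n}(e) = 0$. Finally, $\vv_{u_n}(a-e) \ge -1$ gives $\vv_{u_n}(e) \le 1$, and the claim follows.

\smallskip
Take $n$ larger than all the indices occurring in $e$. Then
\[
a - e - u_n = y_n + y'_n + (u_1 + \dots + u_{n-1} - e) \in N,
\]
and similarly $b - e - u_n \in N$. So $f_1$ is the product of $x^{\varphi(u_n)}$ and a binomial of $R[x;M]$, which contradicts its irreducibility. Hence $R[x;M]$ is not atomic.
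\end{proof}

\section{Non-Atomic Monoid Domains of MCD Monoids} \label{sec:MCD}

We now construct universal counterexamples that are MCD monoids. Splitting each fraction $1/d_n$ into two atoms is an idea from \cite[Section~5]{CG19}, developed further in \cite{GR25,GGP25,BGHL26}. The examples over $\ff_p$ in those papers control divisors through the irreducibility of special polynomials. We use a grading instead, and this makes the coefficient ring irrelevant.

\begin{lemma} \label{lem:generic}
Let $(d_n)_{n \ge 1}$ be a strictly increasing sequence of integers with $d_1 = 1$ and $d_n \mid d_{n+1}$, and set $H := \bigcup_n \frac{1}{d_n}\zz$. Let $G_0 = \{w_1 = 0, w_2, w_3, \dots\}$ be a countable subgroup of $\rr$ in which $H$ has infinite index. Then there are elements $a_n \in G_0 \cap \big(\frac{1}{3d_n}, \frac{2}{3d_n}\big)$ such that
\begin{equation} \label{eq:generic}
m_1 a_1 + \dots + m_n a_n \notin w_j + H
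\end{equation}
whenever $j \le n$ and the integers $m_i$ satisfy $m_n \neq 0$ and $|m_i| \le 6nd_n$.
\end{lemma}

\begin{proof}
Once $a_1, \dots, a_{n-1}$ have been chosen, \eqref{eq:generic} imposes finitely many conditions of the form $m a_n \notin w + H$ with $m \neq 0$. Each of them excludes at most $|m|$ cosets of $H$, because $H$ has index at most $|m|$ in $\frac{1}{m}H$. So some coset of $H$ in $G_0$ is not excluded, and this coset is dense in $\rr$.
\end{proof}

\begin{theorem} \label{thm:MCD}
Let $G$ be a torsion-free abelian group with a non-cyclic rank-one subgroup $H$ of infinite index. There is a reduced atomic monoid $M$ with $\gp(M) = G$ that has the following properties.
\begin{enumerate}
\item Every nonempty finite $S \subseteq M$ has a common divisor $h$ such that some element of $S - h$ has only finitely many divisors. In particular, $M$ is an MCD monoid.
\item $R[x;M]$ is not atomic for any integral domain $R$.
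\item If some nonzero element of $H$ is divisible in $H$ by infinitely many primes, then $R[x;M]$ is not Furstenberg for any integral domain $R$.
\end{enumerate}
When $\zz \subseteq H \subseteq G \subseteq \qq$, we can take $H_{\ge 0} \subseteq M \subseteq G_{\ge 0}$.
\end{theorem}

\begin{proof}
Let $G_0$ be $G$ if $G$ has rank $1$, and a pure subgroup of rank $2$ containing $H$ otherwise. Then $G_0/H$ is infinite. Identify $G_0$ with a subgroup of $\rr$ so that $1 \in H$; in the situation of~(3), let $1$ be the element mentioned there. Then $H$ has the form required in Lemma~\ref{lem:generic}. Take $(a_n)$ as in that lemma, and set
\[
b_n := \frac{1}{d_n} - a_n \quad \text{and} \quad M_0 := \langle a_n, b_n \mid n \in \nn \rangle.
\]
Then $H_{\ge 0} \subseteq M_0$, and both $a_n$ and $b_n$ lie in $\big(\frac{1}{3d_n}, \frac{2}{3d_n}\big)$. If $m = \sum_i (\alpha_i a_i + \beta_i b_i)$ with $\alpha_i, \beta_i \in \nn_0$, then
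\begin{equation} \label{eq:expression}
\alpha_i + \beta_i \le 3 m d_i \quad \text{and} \quad m \equiv \sum_i (\alpha_i - \beta_i) a_i \pmod{H}.
\end{equation}
Suppose that $m \le 1$. By \eqref{eq:expression} and the case $j = 1$ of~\eqref{eq:generic}, the integers $\kappa_i(m) := \alpha_i - \beta_i$ do not depend on the expression of $m$, and they all vanish if and only if $m \in H$. Consequently $\kappa_i(m+m') = \kappa_i(m) + \kappa_i(m')$ whenever $m,m' \in M_0$ and $m + m' \le 1$.

Since $\kappa_n(a_n) = 1$, every expression of $a_n$ involves $a_n$, so $a_n$ is an atom. The same holds for $b_n$. Hence $M_0$ is atomic. Let $C$ and $M$ be given by Lemma~\ref{lem:extension}. The last sentence of the theorem is now clear.

\smallskip
\noindent \textit{Claim 1.} For each $m \in M$ there is a largest element $\mu(m)$ of $H_{\ge 0}$ dividing $m$. If $\mu(m) = 0$, then $m$ has only finitely many divisors.

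\smallskip
\noindent \textit{Proof of Claim 1.} Consider all the expressions
\[
m = c + \sum_i (\alpha_i a_i + \beta_i b_i) \quad \text{with } c \in \langle C \rangle \text{ and } \alpha_i, \beta_i \in \nn_0.
\]
As $c \preceq m$, Lemma~\ref{lem:extension}(1) leaves only finitely many possibilities for $c$. Take an integer $N \ge \rho(m)$ such that all the resulting elements $m - c$ are among $w_1, \dots, w_N$. Then $\alpha_n = \beta_n$ for every $n > N$ in every expression. Indeed, if the largest $n$ with $\alpha_n \neq \beta_n$ exceeded $N$, then \eqref{eq:expression}, applied to $m - c \le \rho(m)$, would contradict~\eqref{eq:generic}.

Thus each expression reads $m = s + h$, where
\[
s \in L := \big\langle C \cup \{a_i, b_i \mid i \le N\} \big\rangle \quad \text{and} \quad h = \sum_{n > N} \frac{\alpha_n}{d_n} \in H_{\ge 0}.
\]
Only finitely many $s \in L$ satisfy $s \preceq m$, so $h$ takes finitely many values. Let $\mu(m)$ be the largest. If $h' \in H_{\ge 0}$ divides $m$, write $h' = k(a_n + b_n)$ with $n > N$. Then $m$ has an expression with $\alpha_n \ge k$, and so $h' \le \mu(m)$. Finally, if $\mu(m) = 0$, then no expression of $m$ involves $a_n$ or $b_n$ with $n > N$. In this case every divisor of $m$ is one of the finitely many $s \in L$ with $s \preceq m$. This proves Claim~1.

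\smallskip
To prove~(1), choose $s \in S$ with $\mu(s)$ minimal, and set $h := \mu(s)$. Since $H_{\ge 0} \subseteq M$, the element $h$ is a common divisor of $S$. As $\mu(s-h) = 0$, the element $s - h$ has finitely many divisors. So $S - h$ has a common divisor $d$ with $\rho(d)$ maximal, and $h + d$ is an MCD of $S$.

Now let $R$ be an integral domain.

\smallskip
\noindent \textit{Claim 2.} Every divisor of $x - 1$ in $R[x;M]$ lies in $R[x;H_{\ge 0}]$.

\smallskip
\noindent \textit{Proof of Claim 2.} Let $x - 1 = fg$. By Lemma~\ref{lem:extension}(3), we have $f,g \in R[x;M_0]$. Moreover $\deg f + \deg g = 1$ and $\ord f = \ord g = 0$. Fix $n$, and replace each $x^m$ in $f$ and $g$ by $x^m y^{\kappa_n(m)}$, where $y$ is a new indeterminate. We obtain Laurent polynomials $\tilde f$ and $\tilde g$ in $y$ over the domain $R[x;M_0]$. The additivity of $\kappa_n$ and the equalities $\kappa_n(0) = \kappa_n(1) = 0$ give $\tilde f \tilde g = x-1$. Hence only one power of $y$ occurs in $\tilde f$, and this power is $y^0$ because $0 \in \supp f$. So every $\kappa_n$ vanishes on $\supp f$, which proves Claim~2.

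\smallskip
To prove~(2), suppose that $x-1$ is a product of irreducibles. One of them, say $f$, has coefficients adding up to $0$. By Claim~2, $f$ is a polynomial in $x^{1/d_n}$ for some $n$, so it is divisible by $x^{1/d_n} - 1$. The latter is the product of $x^{1/d_{n+1}} - 1$ and another non-unit. This contradicts the irreducibility of $f$.

To prove~(3), let $f$ be a non-unit divisor of $x-1$. By Claim~2, there is an $n$ such that $f = P(x^{1/d_n})$ for a divisor $P$ of $y^{d_n} - 1$ in $R[y]$. We may assume that $P$ is monic, and then it is nonconstant. Write $P = \prod_j (y - \zeta_j)$ over a splitting field. Choose a prime $q \nmid d_n$ with $1/q \in H$, and choose $q' \in \nn$ with $qq' \equiv 1 \pmod{d_n}$. The monic polynomial $\prod_j (y - \zeta_j^{q'})$ lies in $R[y]$ by the theorem on symmetric polynomials. It divides $P(y^q)$, because $y - \zeta_j^{q'}$ divides $y^q - \zeta_j$, and its degree is positive and less than that of $P(y^q)$. Since $1/(qd_n) \in H_{\ge 0}$, substituting $y = x^{1/(qd_n)}$ shows that $f$ is reducible. So $x-1$ has no irreducible divisor.
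\end{proof}

Over fields, the algebras of the rank-one universal counterexample of~\cite{GR25} are Furstenberg. The next corollary therefore strengthens both the hypothesis on $M$ and the conclusion in the main theorem of that paper.

\begin{cor}
There is an atomic MCD Puiseux monoid $M$ such that, for every integral domain $R$, the element $x-1$ has no irreducible divisor in $R[x;M]$.
\end{cor}

\begin{proof}
Apply the proof of Theorem~\ref{thm:MCD} to $G = \qq$ and the subgroup $H$ of rationals with squarefree denominator.
\end{proof}

\section{Atomic Monoid Domains of MCD Monoids} \label{sec:atomic}

In this section we show that the hypothesis on $G$ in Theorem~\ref{thm:MCD} is necessary. We begin by listing the groups that fail it.

\begin{lemma} \label{lem:groups}
A torsion-free abelian group $G$ has no non-cyclic rank-one subgroup of infinite index if and only if either all its rank-one subgroups are cyclic or $G \cong \zz[1/p]$ for a prime $p$.
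\end{lemma}

\begin{proof}
Suppose that $G$ has non-cyclic rank-one subgroups and that all of them have finite index. Then $G$ has rank $1$, so we may assume that $\zz \subseteq G \subseteq \qq$. The group $G/\zz$ is infinite, and all its infinite subgroups have finite index. It is the direct sum of its primary components, each of which is finite or equal to some $\zz[1/p]/\zz$. So only finitely many components are nonzero, and exactly one is infinite. Thus $G = \frac{1}{m}\zz[1/p]$ for some $m \in \nn$. Conversely, each non-cyclic subgroup of $\zz[1/p]$ contains $m\zz[1/p]$ for some $m \in \nn$, and so it has finite index.
\end{proof}

The next lemma and proposition adapt Roitman's argument for polynomial rings \cite[Proposition~1.1]{mR93}. For the ascent of the MCD property itself under the hypothesis of the proposition, see \cite[Section~3]{BGHL26}.

\begin{lemma} \label{lem:chain}
Let $R$ be an atomic MCD domain and $M$ a torsion-free atomic MCD monoid. If $R[x;M]$ is not atomic, then it contains nonzero elements $f_0, f_1, \dots$ and $g_1, g_2, \dots$ such that $f_{n-1} = g_n f_n$ for all $n \in \nn$, no $g_n$ is a monomial, and no $f_n$ is divisible by a non-unit monomial.
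\end{lemma}

\begin{proof}
Call a nonzero non-unit \emph{bad} if it is not a product of irreducibles. No monomial is bad, as $R$ and $M$ are atomic. Divide a bad element by $rx^m$, where $r$ is an MCD of its nonzero coefficients and $m$ is an MCD of its support. The quotient $f_0$ is bad and has no non-unit monomial divisor. Every bad element is the product of a non-unit and a bad element, so we can choose $g_n$ and $f_n$ inductively. They all divide $f_0$, and the lemma follows.
\end{proof}

\begin{prop} \label{prop:type zero}
Let $R$ be an atomic MCD domain and $M$ a torsion-free atomic MCD monoid. If all rank-one subgroups of $\gp(M)$ are cyclic, then $R[x;M]$ is atomic.
\end{prop}

\begin{proof}
Let $K$ be the quotient field of $R$. By Theorem~\ref{thm:GP}, the ring $K[x;\gp(M)]$ is a UFD, and its units are the monomials. So no nonzero element is divisible by products of arbitrarily many non-monomials, and Lemma~\ref{lem:chain} applies.
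\end{proof}

This argument is not available for $\zz[1/p]$, whose group algebras contain infinite chains of divisors. We will show that such a chain inside $R[x;M]$ forces $M$ to contain so many elements that a monomial splits off. For a polynomial $\gamma$ in some $x^{1/p^n}$ with constant term $1$, we regard $1/\gamma$ as a formal power series in $x^{1/p^n}$.

\begin{lemma} \label{lem:support}
Let $p$ be a prime, and let $K$ be a field that has characteristic $0$ or $p$, or is finitely generated. Let $P \in K[x]$ be nonconstant with $P(0) = 1$. Then there is $d \in \nn$ with the following property. If $k \in \nn_0$ and $\gamma$ is a divisor of $P$ in $K[x;\zz[1/p]_{\ge 0}]$ with constant term $1$ and $0 < \deg \gamma \le p^{-k}$, then $x^w$ occurs in $1/\gamma$ for every $w \in dp^{-k}\nn_0$.
\end{lemma}

\begin{proof}
Write $P = \prod_i (1 - \beta_i x)$ with $\beta_i \in \overline{K}^\times$. Given $\gamma$ and $k$, take $n \ge k$ such that $\gamma$ and $P/\gamma$ are polynomials in $z := x^{1/p^n}$. Then
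\[
\gamma = \prod_{j=1}^D (1 - \alpha_j z), \quad \text{where } 1 \le D \le p^{n-k},
\]
and each $\alpha_j^{p^n}$ is one of the $\beta_i$. We must find $d$, depending only on $P$, $K$, and $p$, such that all powers of $z^e$ occur in $1/\gamma$, where $e := dp^{n-k}$.

We use the following observation. Let $\bar\gamma$ be a nonconstant polynomial over a field with $\bar\gamma(0) = 1$ that divides $1 - z^e$. Then $1/\bar\gamma = \eta/(1-z^e)$ with $\eta(0) = 1$ and $\deg \eta < e$, so every power of $z^e$ has coefficient $1$ in $1/\bar\gamma$.

\smallskip
\noindent CASE 1: $K$ has characteristic $0$ or $p$. By the extension theorem for places \cite[Theorem~5.21]{AM69}, there is a valuation ring $V$ of $\overline{K}$ whose residue field embeds in $\overline{\ff}_p$. Choose $d$ such that, whenever $\beta_i/\beta_{i'}$ is a unit of $V$, its residue is a $d$-th root of unity. After reordering, we may assume that $\alpha_j/\alpha_1 \in V$ for all $j$. Replacing $z$ by $z/\alpha_1$ turns $\gamma$ into a polynomial in $V[z]$ and does not change which powers of $z$ occur in its inverse. The reduction of this polynomial is
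\[
\bar\gamma = \prod_j (1 - \theta_j z),
\]
where the $\theta_j$ are the nonzero residues of the quotients $\alpha_j/\alpha_1$. There is at least one factor, and there are at most $p^{n-k}$. By the choice of $d$, we have $\theta_j^{dp^n} = 1$. Hence $\theta_j^d = 1$, since the residue field has characteristic $p$. So $\bar\gamma$ divides $(1 - z^d)^{p^{n-k}} = 1 - z^e$. By the observation, the required coefficients have nonzero residues, and so they are nonzero.

\smallskip
\noindent CASE 2: $K$ is finitely generated of characteristic $\ell \notin \{0,p\}$. Take a finitely generated $\ff_\ell$-algebra with quotient field $K$ that contains the coefficients of $P$ and the inverse of its leading coefficient. Its integral closure $A$ in $K$ is finitely generated by Noether's finiteness theorem, so $A$ has a finite residue field $\ff_q$. The $\beta_i$ and their roots of all orders are integral over $A$. Hence $\gamma$ and $P/\gamma$ lie in $A[z]$, and the leading coefficient of $\gamma$ is a unit of $A$. Thus the reduction $\bar\gamma \in \ff_q[z]$ has degree $D$ and divides $\bar P(z^{p^n})$.

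Choose $d_0 \in \nn$ such that $\bar P$ divides $1 - x^{d_0}$, and set
\[
c := v_p(q^{2(p-1)} - 1) \quad \text{and} \quad d := d_0 p^c.
\]
A root $\alpha$ of $\bar\gamma$ lies in $\ff_{q^i}$ for some $i \le D$. So the $p$-adic valuation of its multiplicative order is at most
\[
v_p(q^{2(p-1)i} - 1) = c + v_p(i) \le c + n - k.
\]
This order also divides $d_0p^n$, and therefore it divides $e = d_0p^{c+n-k}$. For every $m \in \nn_0$, all the roots of $1 - z^{d_0p^m}$ have multiplicity $\ell^{v_\ell(d_0)}$. As $\bar\gamma$ divides $1 - z^{d_0p^n}$, it follows that $\bar\gamma$ divides $1 - z^e$. We conclude as in Case~1.
\end{proof}

\begin{theorem} \label{thm:Z[1/p]}
Let $p$ be a prime, and let $M \subseteq \zz[1/p]_{\ge 0}$ be an atomic MCD monoid. Let $R$ be an atomic MCD domain whose quotient field $K$ has characteristic $0$ or $p$, or is finitely generated. Then $R[x;M]$ is atomic.
\end{theorem}

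\begin{proof}
Suppose not, and take $(f_n)$ and $(g_n)$ as in Lemma~\ref{lem:chain}. After multiplying $M$ by a power of $p$, we may assume that $f_0$ has integer exponents. Write $f_0$ as a monomial times a polynomial $P \in K[x]$ with $P(0) = 1$. Write also
\[
g_n = r_n x^{u_n} \gamma_n,
\]
where $r_n \in R$, $u_n = \ord g_n \in M$, and $\gamma_n$ has constant term $1$. Each $\gamma_n$ is a nonconstant divisor of $P$ in $K[x;\zz[1/p]_{\ge 0}]$. Since $\sum_n \deg g_n \le \deg f_0$, the positive numbers $\deg g_n$ and $\deg \gamma_n$ tend to $0$.

Let $d$ be given by Lemma~\ref{lem:support}, and set $E := d\,\zz[1/p]$, a subgroup of finite index in $\zz[1/p]$. The elements $d \cdot \deg g_n$ show that $M \cap E$ has arbitrarily small positive elements. By Lemma~\ref{lem:support},
\begin{equation} \label{eq:occurs}
\text{for each } w \in E_{\ge 0}, \text{ the power } x^w \text{ occurs in } 1/\gamma_n \text{ for all large } n.
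\end{equation}

\smallskip
\noindent \textit{Claim 1.} $u_n > 0$ for all large $n$.

\smallskip
\noindent \textit{Proof of Claim 1.} If $u_n = 0$, then $\supp \gamma_n \subseteq M$, so all the exponents of $1/\gamma_n = \sum_j (1 - \gamma_n)^j$ lie in $M$. If this happens infinitely often, then $E_{\ge 0} \subseteq M$ by~\eqref{eq:occurs}. Each coset of $E$ then contains at most one atom, so $M$ has finitely many atoms. This is impossible, as $M$ is atomic and has arbitrarily small positive elements.

\smallskip
Let $X$ be the set of cosets of $E$ that meet $\supp \gamma_n$ for infinitely many $n$, and let $G'$ be the subgroup of $\zz[1/p]$ generated by their union. Note that $E \in X$. After discarding finitely many initial terms of both sequences and renumbering, we may assume that $u_n > 0$ and $\supp \gamma_n \subseteq G'$ for all $n$. This preserves \eqref{eq:occurs} and the conclusions of Lemma~\ref{lem:chain}.

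Fix $s \in \supp f_0$. Let $h_n$ be the sum of the terms of $f_n$ whose exponents lie in $s - (u_1 + \dots + u_n) + G'$. Then $h_0 \neq 0$. Since $\supp g_n \subseteq u_n + G'$, we have $h_{n-1} = g_n h_n$. Set $t_n := \ord h_n$, so that $t_0 = t_n + u_1 + \dots + u_n$.

\smallskip
\noindent \textit{Claim 2.} $t_n + E_{\ge 0} \subseteq M$ for every $n \in \nn_0$.

\smallskip
\noindent \textit{Proof of Claim 2.} Choose $\delta > 0$ such that $h_n$ has no exponent in $(t_n, t_n + \delta)$, and let $w \in E \cap [0,\delta)$. For $j > n$, the quotient $h_n/g_j$ lies in $R[x;M]$ and equals $r_j^{-1} x^{-u_j} h_n \cdot (1/\gamma_j)$. Its coefficient at $x^{t_n - u_j + w}$ is therefore a nonzero multiple of the coefficient of $x^w$ in $1/\gamma_j$. By~\eqref{eq:occurs}, we get $t_n - u_j + w \in M$ for large $j$, and so $t_n + w \in M$. Adding multiples of an element of $M \cap E \cap (0,\delta)$ gives the claim.

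\smallskip
\noindent \textit{Claim 3.} There is $\varepsilon > 0$ such that $s - e \in M$ for all $e \in E \cap [0,\varepsilon]$.

\smallskip
\noindent \textit{Proof of Claim 3.} Suppose first that $s = t_0$. Choose a set $J$ of $d$ indices for which the $u_i$ are congruent modulo $E$. Then $\varepsilon := \sum_{i \in J} u_i$ is a positive element of $E$. For $n \ge \max J$ and $e \in E \cap [0,\varepsilon]$, Claim~2 gives
\[
s - e = t_n + (\varepsilon - e) + \sum_{i \le n,\ i \notin J} u_i \in M.
\]
Suppose now that $s > t_0$. As $s - t_0 \in G'$ and $G'/E$ is finite, the coset of $s - t_0$ is a sum of cosets in $X$. Each of these meets $\supp \gamma_i$ for infinitely many $i$, and $\deg \gamma_i \to 0$. So there are a nonempty finite set $J$ of indices and elements $\sigma_i \in \supp \gamma_i$ ($i \in J$) such that $\varepsilon := s - t_0 - \sum_{i \in J} \sigma_i$ is a positive element of $E$. Note that $u_i + \sigma_i \in \supp g_i \subseteq M$. For $n \ge \max J$ and $e \in E \cap [0,\varepsilon]$, Claim~2 gives
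\[
s - e = t_n + (\varepsilon - e) + \sum_{i \in J} (u_i + \sigma_i) + \sum_{i \le n,\ i \notin J} u_i \in M.
\]
This proves Claim~3.

\smallskip
Apply Claim~3 to each of the finitely many $s \in \supp f_0$. For a sufficiently small positive $e \in M \cap E$, we find that $x^e$ divides $f_0$ in $R[x;M]$. This contradicts Lemma~\ref{lem:chain}.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
If $G$ is cyclic, then its submonoids are finitely generated. Their algebras over a field are Noetherian and hence atomic. Together with Theorem~\ref{thm:non-cyclic}, this gives~(1). Part~(3) follows from Lemma~\ref{lem:groups}, Proposition~\ref{prop:type zero}, and Theorem~\ref{thm:Z[1/p]}. Part~(2) follows from Theorem~\ref{thm:MCD} and part~(3) with $R = \qq$.
\end{proof}

Theorem~\ref{thm:Z[1/p]} also applies to a much-studied family of Puiseux monoids.

\begin{example}
Let $q = a/b$, where $a$ and $b$ are coprime integers with $1 < a < b$, and let $M := \langle q^n \mid n \in \nn_0 \rangle$. We recall why $M$ is an atomic MCD monoid. Suppose that $s \in M \cap b^{-N}\zz$ is divisible by $q^n$ for some $n > N$. If $q^m$ is the last power in an expression of $s$ and $m > N$, then its coefficient is a multiple of $b$. Using $bq^m = aq^{m-1}$ repeatedly, we see that $aq^N$ divides $s$. Taking $s = q^N$ shows that $q^N$ is an atom. Moreover, if a finite subset of $M \cap b^{-N}\zz$ has a nonzero common divisor, then it has one among $1, q, \dots, q^N$. Subtracting such divisors for as long as possible yields an MCD.

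Hence, if $b$ is a prime power, then $F[x;M]$ is atomic for every field $F$ of characteristic zero. For $F = \qq$, atomicity was proved for $q = 3/4$ in~\cite{BGLZ24} and for all odd $b$ in~\cite{iP24}.
\end{example}

The hypothesis on $K$ in Theorem~\ref{thm:Z[1/p]} is used only in Lemma~\ref{lem:support}. We do not know whether it can be dropped.

\begin{question} \label{q:open}
Let $p$ and $\ell$ be distinct primes, and let $M \subseteq \zz[1/p]_{\ge 0}$ be an atomic MCD monoid. Is $F[x;M]$ atomic for every field $F$ of characteristic $\ell$, and in particular for $F = \overline{\ff}_\ell$?
\end{question}

\section{Non-Quasi-Atomic Monoid Domains} \label{sec:quasi}

In this last section we determine the ranks in which quasi-atomicity can fail for all coefficient rings at once. The rank-one examples over $\ff_p$ in~\cite{GGP25} have no analogue over algebraically closed fields.

\begin{prop} \label{prop:quasi}
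If $F$ is an algebraically closed field and $M$ is a Puiseux monoid with an atom $a$, then $F[x;M]$ is quasi-atomic.
\end{prop}

\begin{proof}
Each $x^m$ has a power in $F[x^a]$, so $F[x;M]$ is integral over $F[x^a]$. Hence every nonzero $f \in F[x;M]$ divides a nonzero element of $F[x^a]$, namely the constant term of an integral equation of least degree for $f$. Up to a unit, this element is a product of factors $x^a - \lambda$ with $\lambda \in F$. Each such factor is irreducible because its degree is an atom.
\end{proof}

As in \cite[Section~4]{CG19}, we obtain rank $2$ by taking a product of two Puiseux monoids.

\begin{theorem}
Let $\kappa$ be a cardinal. There is a reduced torsion-free atomic monoid $M$ of rank $\kappa$ such that $R[x;M]$ is not quasi-atomic for any integral domain $R$ if and only if $\kappa \ge 2$. In that case, $M$ can be taken to be an MCD monoid.
\end{theorem}

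\begin{proof}
Rank $0$ is trivially impossible, and rank $1$ is excluded by Proposition~\ref{prop:quasi}. Let $\kappa \ge 2$ and $H := \zz[1/2]$. Theorem~\ref{thm:MCD} gives atomic MCD Puiseux monoids $M_1 \subseteq \zz[1/6]$ and $M_2 \subseteq \zz[1/10]$ that contain $H_{\ge 0}$. Choose a free commutative monoid $M_3$ such that $M := M_1 \times M_2 \times M_3$ has rank $\kappa$. Divisibility in $M$ is coordinatewise, so $M$ is a reduced atomic MCD monoid. For $h \in H_{\ge 0}$, write $X^h := x^{(h,0,0)}$ and $Y^h := x^{(0,h,0)}$.

Let $R$ be an integral domain, and let $\mathfrak{p}$ be the kernel of the homomorphism $R[x;M] \to R[x;\qq \times M_3]$ induced by $(m_1,m_2,m_3) \mapsto (m_1 + m_2, m_3)$. Then $\mathfrak{p}$ is a prime ideal containing $X - Y$. It is spanned over $R$ by the binomials
\[
x^{(m_1,m_2,m_3)} - x^{(m'_1,m'_2,m_3)} \quad \text{with} \quad h := m_1 - m'_1 = m'_2 - m_2 > 0.
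\]
Here $h \in \zz[1/6] \cap \zz[1/10] = H$, and the binomial equals $x^{(m'_1,m_2,m_3)}(X^h - Y^h)$. It is therefore divisible by $X^{1/2^n} - Y^{1/2^n}$ for all large $n$. Consequently each element of $\mathfrak{p}$ is divisible, for some $n$, by
\[
X^{1/2^n} - Y^{1/2^n} = \big(X^{1/2^{n+1}} - Y^{1/2^{n+1}}\big)\big(X^{1/2^{n+1}} + Y^{1/2^{n+1}}\big),
\]
a product of two non-units. So $\mathfrak{p}$ contains no irreducibles. Being prime, it contains no product of irreducibles. Hence $X - Y$ divides no such product, and $R[x;M]$ is not quasi-atomic.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AM69} M.~F. Atiyah and I.~G. Macdonald, \emph{Introduction to Commutative Algebra}, Addison-Wesley, 1969.

\bibitem{BGHL26} G. Blitz, F. Gotti, D. Han, and H. Liang, \emph{Maximal common divisors in monoid algebras}, arXiv:2609.18947.

\bibitem{BGLZ24} A. Bu, F. Gotti, B. Li, and A. Zhao, \emph{One-dimensional monoid algebras and ascending chains of principal ideals}, preprint, 2024.

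\bibitem{CG19} J. Coykendall and F. Gotti, \emph{On the atomicity of monoid algebras}, J. Algebra \textbf{539} (2019) 138--151.

\bibitem{rG84} R. Gilmer, \emph{Commutative Semigroup Rings}, University of Chicago Press, 1984.

\bibitem{GP74} R. Gilmer and T. Parker, \emph{Divisibility properties in semigroup rings}, Michigan Math. J. \textbf{21} (1974) 65--86.

\bibitem{GGP25} V. Gonzalez, F. Gotti, and I. Panpaliya, \emph{On the ascent of almost and quasi-atomicity to monoid semidomains}, arXiv:2501.04990.

\bibitem{GKP26} F. Gotti, A. Kulkarni, and H. Polo, \emph{On the atomicity of generalized Grams monoid algebras}, arXiv:2612.13869.

\bibitem{GR25} F. Gotti and H. Rabinovitz, \emph{On the ascent of atomicity to monoid algebras}, arXiv:2310.18712.

\bibitem{iP24} I. Panpaliya, \emph{On the atomicity of one-dimensional monoid algebras}, arXiv:2411.16151.

\bibitem{mR93} M. Roitman, \emph{Polynomial extensions of atomic domains}, J. Pure Appl. Algebra \textbf{87} (1993) 187--199.

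\end{thebibliography}

\end{document}
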